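\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Exit boundaries of Calabi-Yau Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exit (Poisson) boundary of the Weil-Petersson Brownian motion
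on the Teichm\"uller space of every simply connected polarized Calabi-Yau
manifold of dimension at least three. It is a flag manifold with its hitting
measure. For the Torelli space, the boundary is the Furstenberg boundary of the
algebraic monodromy group, and a path exits at the filtration of the cohomology
by the growth rates of Hodge norms. For the fourteen hypergeometric families we
show that the exit measure is singular, even when the monodromy is arithmetic.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

In 1963, Furstenberg represented the bounded harmonic functions on a symmetric
space $G/K$ by Poisson integrals over the flag manifold $G/P$ \cite{Fu}. In
probabilistic terms, a Brownian path selects a point of $G/P$, and this point
accounts for every event that is invariant under shifts of time. A measure space
with this property is called the \textit{exit boundary}, or the Poisson
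boundary. Kaimanovich and Masur proved the corresponding theorems for random
walks on mapping class groups and for invariant Markov chains on the
Teichm\"uller spaces of curves \cite{KM1,KM2}, where the boundary is the space
of projective measured foliations.

A polarized Calabi-Yau manifold $X$ also has a Teichm\"uller space $\cT$. It
carries the Weil-Petersson metric
\begin{equation}\label{eq:WP}
\omega=-\ddb\log\|\Omega\|^{2},
\end{equation}
where $\Omega$ is a holomorphically varying holomorphic volume form
\cite{Ti,To}. For K3 surfaces this metric is locally symmetric, and Furstenberg's
theorem applies to the period domain. In general it is not locally symmetric.
The problem of describing the exit boundary of $\cT$, in analogy with the case
of curves, is posed in \cite[Sect.~10, (vi)]{GMKD}. In this paper we solve this
problem, understanding the exit boundary in the measure theoretic sense above.

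The standard approach to such a problem replaces Brownian motion by a random
walk on the deck group, following Lyons and Sullivan \cite{LS}, and applies the
entropy theory of Ledrappier \cite{Le} and Kaimanovich \cite{Ka2}. This needs a
moment estimate for the walk. Such estimates were obtained by Ballmann and
Ledrappier for complete manifolds under curvature assumptions \cite{BL}. The
Weil-Petersson metric is usually incomplete, and its curvature is unbounded near
conifold points. Moreover, a loop around such a point has monodromy of infinite
order and arbitrarily small length, so that the Weil-Petersson distance gives no
control of the monodromy.

We measure the Weil-Petersson paths by a second metric, a complete K\"ahler
metric $\omega_{P}$ of Poincar\'e type on the moduli space. Since the Laplacian
of a K\"ahler metric is the trace of $\ddb$, both the drift and the variance of
a path, measured by $\omega_{P}$, are controlled by the single function
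$\tr_{\omega}\omega_{P}$. This function is unbounded in general, but it is
integrable:
\[
\int(\tr_{\omega}\omega_{P})\,\omega^{n}=n\int\omega_{P}\wedge\omega^{n-1}<\infty .
\]
The moment estimate follows (\textbf{Proposition \ref{prop:moment}}), with no
condition on the curvature of $\omega$.

With this estimate, we identify the exit boundary for a general class of
coverings of quasi-projective manifolds in \textbf{Theorem \ref{thm:general}}.
For the Torelli space $\cT'$, the result reads as follows
(\textbf{Theorem \ref{thm:Torelli}}). Along almost every Brownian path $B_{t}$,
the growth rate of the Hodge norm
\[
\lim_{t\to\infty}\frac{1}{t}\log\|v\|_{B_{t}}
\]
exists for all nonzero $v\in H^{*}(X,\R)$. The resulting filtration is a point
of $G/P$, where $G$ is the real algebraic monodromy group and $P$ is a minimal
parabolic subgroup, and every bounded harmonic function on $\cT'$ is a Poisson
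integral over $G/P$. For the Teichm\"uller space itself, we use Sullivan's
description of mapping class groups. \textbf{Theorem \ref{thm:Teich}} identifies
its exit boundary and decides exactly when it coincides with that of $\cT'$.

On a symmetric space the exit measure is the Lebesgue measure. One might expect
the same whenever the monodromy group is a lattice in $G$. We show that this is
false. \textbf{Proposition \ref{prop:singular}} gives a criterion for
singularity in terms of degrees of Hodge bundles, and in
\textbf{Proposition \ref{prop:14}} we verify it for all fourteen hypergeometric
families, seven of which have arithmetic monodromy. We do not decide the
singularity question for moduli spaces of dimension at least two, and we do not
treat the Martin boundary.

The paper is organized as follows. In Sect.~\ref{sec:WP}, we set up the moduli
spaces and the two metrics. In Sect.~\ref{sec:disc}, we construct the random
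walk and prove the moment estimate. In Sect.~\ref{sec:exit}, we determine the
exit boundaries. Sect.~\ref{sec:one} treats one-parameter families. Norms on
flat bundles are constructed in Appendix \ref{app:norm}, and the hypergeometric
data are listed in Appendix \ref{app:table}.

\section{\textbf{Weil-Petersson geometry and Teichm\"uller spaces}}\label{sec:WP}

We isolate the properties of the metric and of the covering that our arguments
use, and then verify them for Calabi-Yau manifolds. The letter $C$ denotes
positive constants that may change from line to line.

\subsection{Metrics of finite mass}

Let $M$ be a connected quasi-projective manifold of dimension $n\geq1$, and let
$\overline{M}$ be a smooth projective compactification such that
$D=\overline{M}\setminus M$ is a simple normal crossing divisor. There is a
complete K\"ahler metric $\omega_{P}$ on $M$ of bounded curvature and finite
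volume which, in charts where $D=\{z_{1}\cdots z_{l}=0\}$, is equivalent to
\[
\sum_{j\leq l}\frac{|dz_{j}|^{2}}{|z_{j}|^{2}(\log|z_{j}|)^{2}}+\sum_{j>l}|dz_{j}|^{2}
\]
(see \cite{Ko}). We write $d_{P}$ for its distance on $M$ and on coverings of $M$.

\begin{defn}\label{def:mass}
A K\"ahler metric $\omega$ on $M$ has \textit{finite mass} if
$\int_{M}\omega^{n}$ and $\int_{M}\omega_{P}\wedge\omega^{n-1}$ are finite.
\end{defn}

Every K\"ahler metric with $\omega\leq C\omega_{P}$ has finite mass. For
$\omega=\sqrt{-1}\sum g_{a\bar b}\,dz_{a}\wedge d\bar z_{b}$ and a real function
$f$, we put
\[
\Delta f=\tr_{\omega}\ddb f=\sum g^{a\bar b}\partial_{a}\partial_{\bar b}f,
\qquad|\partial f|^{2}=\sum g^{a\bar b}\partial_{a}f\,\partial_{\bar b}f .
\]
Since $\omega$ is K\"ahler, $\Delta$ is a constant multiple of the
Laplace-Beltrami operator. By Brownian motion $B_{t}$ we mean the minimal
diffusion generated by $\Delta$, on $M$ or on a covering of $M$.

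Let $\omega$ have finite mass, let $m$ be the probability measure proportional
to $\omega^{n}$, and set $\tau=\tr_{\omega}\omega_{P}$. The identity
$\tau\omega^{n}=n\,\omega_{P}\wedge\omega^{n-1}$ gives
\begin{equation}\label{eq:tau}
\int_{M}\tau\,dm<\infty .
\end{equation}

\begin{lem}\label{lem:r}
Let $\tM\to M$ be a connected covering and $o\in\tM$. There is a smooth function
$r$ on $\tM$ such that
\[
C^{-1}(1+d_{P}(o,\cdot))\leq r\leq C(1+d_{P}(o,\cdot)),\qquad
|\partial r|^{2}\leq C\tau,\qquad|\Delta r|\leq C\tau .
\]
\end{lem}

\begin{proof}
A complete manifold of bounded curvature carries a smooth function which is
comparable to one plus the distance from $o$ and has bounded gradient and
Hessian \cite[Thm.~3.6]{Shi}. We apply this to $(\tM,\omega_{P})$, taking $r=1$
if $\tM$ is compact. As $\omega_{P}$ is K\"ahler, we obtain
$\sqrt{-1}\,\partial r\wedge\bar\partial r\leq C\omega_{P}$ and
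$-C\omega_{P}\leq\ddb r\leq C\omega_{P}$. It remains to take traces with respect
to $\omega$.
\end{proof}

\begin{lem}\label{lem:rec}
If $\omega$ has finite mass, then Brownian motion on $M$ is recurrent. In
particular, it has infinite lifetime on $M$ and on every covering of $M$.
\end{lem}

\begin{proof}
Take $\tM=M$ in Lemma \ref{lem:r}, and a smooth compactly supported function
$\chi:\R\to[0,1]$ which equals $1$ near $0$. The functions $\chi(r/j)$ have
compact support, and equal $1$ on any given compact set for large $j$. Their
Dirichlet integrals are at most $Cj^{-2}\int\tau\,dm$. Hence compact sets have
capacity zero, which is equivalent to recurrence \cite[Thm.~5.1]{Gr}.
\end{proof}

The ergodic theorem for positive recurrent diffusions now applies. For every
starting point and every continuous function $f\geq0$ on $M$, we have
\begin{equation}\label{eq:erg}
\lim_{t\to\infty}\frac{1}{t}\int_{0}^{t}f(B_{s})\,ds=\int_{M}f\,dm\quad\text{almost surely.}
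\end{equation}

\subsection{Admissible coverings}

\begin{defn}\label{def:adm}
An \textit{admissible covering} is a connected Galois covering $\tM\to M$ with
group $\Gamma$, together with a homomorphism $\varrho:\Gamma\to GL(N,\Z)$ which
has finite kernel and maps the loops around the components of $D$ to unipotent
matrices.

A \textit{tame norm} is a family of norms $|\cdot|_{x}$ $(x\in\tM)$ on $\R^{N}$
such that
\begin{equation}\label{eq:tame}
|\varrho(\gamma)v|_{\gamma x}=|v|_{x},\qquad
\big|\log|v|_{x}-\log|v|_{y}\big|\leq C(1+d_{P}(x,y))
\end{equation}
for all $\gamma\in\Gamma$, $x,y\in\tM$ and $v\neq0$.
\end{defn}

Every admissible covering has a tame norm; see Lemma \ref{lem:tame}. Counting
integral matrices, we also have
\begin{equation}\label{eq:count}
\#\{\gamma\in\Gamma\mid\|\varrho(\gamma)\|\leq e^{s}\}\leq Ce^{N^{2}s}\qquad(s\geq0).
\end{equation}

\subsection{Calabi-Yau manifolds}\label{subsec:CY}

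Let $X$ be a simply connected projective manifold of dimension $k\geq3$ with
trivial canonical bundle, and fix a polarization. The connected component of the
moduli stack containing $X$ is smooth \cite{Ti,To}, and its coarse space is
quasi-projective \cite{Vi}. We assume that its dimension $n$ is positive.

\subsubsection{Teichm\"uller and Torelli spaces}

Let $\cT$ be the connected component through $X$ of the space of polarized
manifolds marked by an isotopy class of diffeomorphisms to $X$. Let $\cT'$ be
the corresponding space of polarized manifolds whose cohomology is marked by
$V_{\Z}=H^{*}(X,\Z)/\text{torsion}$. By the local Torelli theorem, a polarized
automorphism which is trivial on $V_{\Z}$ is trivial on the Kuranishi space.
Hence $\cT$ and $\cT'$ are manifolds, and (\ref{eq:WP}) is a K\"ahler metric on
them.

Consider the mapping classes which preserve $\cT$. We impose two conditions of
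finite index on their action on $V_{\Z}$: it is trivial modulo $3$, and it lies
in the identity component of the Zariski closure of the monodromy group. Let
$\widehat\Gamma$ be the resulting group and $\Gamma'\subset GL(V_{\Z})$ its
image, which is torsion free. The stabilizer in $\widehat\Gamma$ of a point of
$\cT$ is finite. Hence it is trivial on $V_{\Z}$, and therefore on $\cT$.
Dividing by this finite normal subgroup, we obtain a group $\Gamma$ acting freely
on $\cT$. The manifold
\[
M=\Gamma\backslash\cT=\Gamma'\backslash\cT'
\]
is finite over the coarse moduli space, and is quasi-projective. We put
$K=\ker(\Gamma\to\Gamma')$, so that $\cT'=K\backslash\cT$.

\subsubsection{Hodge theory}

The lattice $V_{\Z}$ defines a direct sum of polarizable variations of Hodge
structure on $M$. We use three standard facts.

\smallskip\noindent(1) Period maps are Lipschitz with respect to $\omega_{P}$,
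by the Schwarz lemma \cite{Sch}. Hence the Hodge norm $\|\cdot\|_{x}$ is tame.
Also $\omega\leq C\omega_{P}$, so that the Weil-Petersson metric has finite mass
(cf.~\cite{LuS}).

\smallskip\noindent(2) The monodromies around the components of $D$ are
quasi-unipotent \cite[Lem.~4.5]{Sch}. Being trivial modulo $3$, they are
unipotent. Hence $\cT'\to M$ is admissible.

\smallskip\noindent(3) The Zariski closure of $\Gamma'$ is semisimple
\cite[4.2.9]{De}. It is connected by our choice. We denote its group of real
points by $G$, and a minimal parabolic subgroup by $P$.

\subsubsection{Mapping class groups}

We recall Sullivan's theorem \cite[Thms.~6.1, 13.3]{Su} (see also \cite{Ha}),
which applies since $X$ is simply connected and $\dim_{\R}X\geq6$. There is a
linear algebraic group $\mathbf{H}$ over $\Q$, acting on $H^{*}(X,\Q)$ with
unipotent kernel, such that the action of the mapping class group on cohomology
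lifts to a homomorphism into $\mathbf{H}(\Q)$ with finite kernel and arithmetic
image. We choose a faithful rational representation of $\mathbf{H}$ and an
invariant lattice, and obtain $\varrho:\widehat\Gamma\to GL(N,\Z)$.

\begin{prop}\label{prop:adm}
The homomorphism $\varrho$ factors through $\Gamma$ and makes $\cT\to M$ an
admissible covering. The group $\varrho(K)$ consists of unipotent matrices.
\end{prop}

\begin{proof}
An element of $\mathbf{H}$ which is unipotent on the cohomology is unipotent,
since its semisimple part lies in the unipotent kernel. This applies to the
elements which are trivial on $V_{\Z}$, and by (2) above to the loops around
$D$. As $\Gamma'$ is torsion free, it follows that $\varrho(\widehat\Gamma)$ is
torsion free. Hence $\varrho$ factors through $\Gamma$.
\end{proof}

\section{\textbf{Discretization of Brownian motion}}\label{sec:disc}

In this section, $\omega$ is a K\"ahler metric of finite mass and $\tM\to M$ is
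a connected Galois covering with group $\Gamma$. We recall the construction of
Lyons and Sullivan \cite{LS}, in the pathwise form used in \cite{BL}, and
estimate its steps.

\subsection{The random walk}\label{subsec:walk}

Fix $o\in\tM$. Take a closed coordinate ball $A$ and a larger open coordinate
ball $U$, both centered at $o$, such that the translates of $\overline{U}$ are
disjoint. For $y\in\gamma U$, let $\ve_{y}$ be the exit distribution from
$\gamma U$. By the Harnack inequality, there is $0<c<1$ such that
$\ve_{y}\geq c\,\ve_{\gamma o}$ for $y\in\gamma A$.

Start the path at $o$, and let $S_{0}$ be its exit time from $U$. For $j\geq1$,
let $R_{j}$ be the first time after $S_{j-1}$ at which the path meets a
translate of $A$, say $\gamma_{j}A$. Let $S_{j}$ be the next exit time from
$\gamma_{j}U$. These times are finite by Lemma \ref{lem:rec}. Using independent
auxiliary random variables, we \textit{accept} the index $j$ with probability
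\[
c\,\frac{d\ve_{\gamma_{j}o}}{d\ve_{y}}(B_{S_{j}}),\qquad y=B_{R_{j}} .
\]
Given the history up to $R_{j}$, the index $j$ is accepted with probability $c$.
Given also that it is accepted, $B_{S_{j}}$ has the law $\ve_{\gamma_{j}o}$.

We put $T_{0}=S_{0}$ and $w_{0}=1$. If $j$ is the $i$-th accepted index, we put
$T_{i}=S_{j}$ and $w_{i}=\gamma_{j}$. By the strong Markov property, the path
$(w_{i}^{-1}B_{T_{i}+s})_{s\geq0}$ has the same law as $(B_{T_{0}+s})_{s\geq0}$,
and is independent of the history up to $R_{j}$. This has the following
consequences.

\smallskip\noindent(a) The increments $g_{i}=w_{i-1}^{-1}w_{i}$ are independent
with a common law $\mu$. The support of $\mu$ is $\Gamma$, since $\tM$ is
connected and every index can be rejected.

\smallskip\noindent(b) The segments $(w_{i}^{-1}B_{T_{i}+s})_{0\leq s\leq T_{i+1}-T_{i}}$
have a common law. Those of even index are independent, and so are those of odd
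index. Thus the strong law of large numbers applies to them.

\smallskip
For an arbitrary starting point $x$, we apply the same procedure with $S_{0}=0$,
and denote by $\mu_{x}$ the law of the first accepted $\gamma_{j}$. For a bounded
harmonic function $H$ on $\tM$, optional stopping and the identity
$\int H\,d\ve_{\gamma o}=H(\gamma o)$ give
\begin{equation}\label{eq:mean}
H(x)=\sum_{g\in\Gamma}\mu_{x}(g)H(go),\qquad
H(\gamma o)=\sum_{g\in\Gamma}\mu(g)H(\gamma go).
\end{equation}

\subsection{The moment estimate}

We regard functions on $M$ as invariant functions on $\tM$.

\begin{lem}\label{lem:Kac}
The number $\bar T=\E(T_{1}-T_{0})$ is positive and finite. If $f\geq0$ is
smooth and integrable on $M$, then
\[
\E\int_{T_{0}}^{T_{1}}f(B_{s})\,ds=\bar T\int_{M}f\,dm .
\]
\end{lem}

\begin{proof}
We identify $A$ and $U$ with their images in $M$. Let $\mathcal{G}(x,y)$ be the
minimal Green function of $M\setminus A$ with respect to $m$. Starting from $x$,
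the expected integral of $f$ up to the hitting time of $A$ is
$\int\mathcal{G}(x,y)f(y)\,dm(y)$.

Let $W\subset M\setminus A$ be a compact neighborhood of $\partial U$. The
function $\mathcal{G}$ is the increasing limit of the Dirichlet Green functions
of relatively compact domains. The maximum principle for these gives
\[
\mathcal{G}(x,y)\leq\max_{\partial U\times\partial W}\mathcal{G}<\infty
\qquad(x\in\partial U,\ y\notin W).
\]
On $W$, the function $f$ is bounded and $\mathcal{G}(x,\cdot)$ is integrable,
uniformly for $x\in\partial U$. Hence the expected integral of $f$ over
$[S_{j-1},R_{j}]$, given the history up to $S_{j-1}$, is bounded by a constant.
The same holds for $[R_{j},S_{j}]$, during which the path stays in
$\overline{U}$.

The interval $[S_{j-1},S_{j}]$ lies in $[T_{0},T_{1}]$ exactly when the indices
$1,\dots,j-1$ are rejected. This event has probability $(1-c)^{j-1}$ and is
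determined at time $S_{j-1}$. Summing over $j$, we see that
$\E\int_{T_{0}}^{T_{1}}f(B_{s})\,ds$ is finite. The case $f=1$ gives
$\bar T<\infty$, and then $T_{i}/i\to\bar T$ by (b). The formula follows by
computing $\lim i^{-1}\int_{0}^{T_{i}}f(B_{s})\,ds$ once by (b) and once by
(\ref{eq:erg}).
\end{proof}

\begin{prop}\label{prop:moment}
The identically distributed variables
\[
Z_{i}=\sup_{T_{i}\leq t\leq T_{i+1}}d_{P}(w_{i}o,B_{t})
\]
are integrable. If the covering is admissible, then $\mu$ has finite entropy and
\begin{equation}\label{eq:moment}
\sum_{g\in\Gamma}\mu(g)\log\|\varrho(g)^{\pm1}\|<\infty .
\end{equation}
\end{prop}

\begin{proof}
Take $r$ from Lemma \ref{lem:r}. For $t\geq T_{0}$, It\^o's formula gives
\[
r(B_{t})=r(B_{T_{0}})+L_{t}+\int_{T_{0}}^{t}\Delta r(B_{s})\,ds,
\]
where $L_{t}$ is a local martingale with quadratic variation
$2\int_{T_{0}}^{t}|\partial r|^{2}(B_{s})\,ds$. For $t\leq T_{1}$, both
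integrals are bounded in absolute value by $C\int_{T_{0}}^{T_{1}}\tau(B_{s})\,ds$.
This variable is integrable by (\ref{eq:tau}) and Lemma \ref{lem:Kac}. By Doob's
inequality, $\sup_{T_{0}\leq t\leq T_{1}}|L_{t}|$ is square integrable. Since
$r(B_{T_{0}})$ is bounded, $Z_{0}$ is integrable.

We have $d_{P}(o,g_{1}o)\leq Z_{0}+C$. A tame norm gives
$\log\|\varrho(g)^{\pm1}\|\leq C(1+d_{P}(o,go))$, and (\ref{eq:moment}) follows.
Finally, $\sum_{g}\|\varrho(g)\|^{-N^{2}-1}$ converges by (\ref{eq:count}).
Let $\pi$ be the probability measure proportional to its terms. Then
$-\sum\mu(g)\log\mu(g)\leq-\sum\mu(g)\log\pi(g)$, which is finite by
(\ref{eq:moment}).
\end{proof}

\section{\textbf{Exit boundaries}}\label{sec:exit}

We first treat arbitrary admissible coverings, and then specialize to the Torelli
space and the Teichm\"uller space.

\subsection{The Poisson formula}

We use two theorems on random walks $w_{i}=g_{1}\cdots g_{i}$.

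\smallskip\noindent\textit{Multiplicative ergodic theorem} (in the form of
\cite{Ka1}). Assume (\ref{eq:moment}), and fix a Euclidean structure on
$\R^{N}$. Almost surely the limit
$\Lambda_{0}=\lim(\varrho(w_{i})\,{}^{t}\!\varrho(w_{i}))^{1/2i}$ exists and is
positive definite, its eigenvalues are not random, and
\begin{equation}\label{eq:track}
\log\big\|\big(\Lambda_{0}^{-i}\varrho(w_{i})\big)^{\pm1}\big\|=o(i).
\end{equation}

\smallskip\noindent\textit{Entropy criterion} \cite[Sects.~4, 5]{Ka2}. Let $\mu$
have finite entropy. Let $\xi$ be a measurable function of the walk with values
in a standard Borel $\Gamma$-space, such that
$\xi(g_{1},g_{2},\dots)=g_{1}\xi(g_{2},g_{3},\dots)$, and let $\nu$ be its law.
Suppose that for every $\ve>0$ there are sets $Q_{i}(\xi)\subset\Gamma$,
measurable in $\xi$, with $\#Q_{i}(\xi)\leq Ce^{\ve i}$ and
$\mathbb{P}(w_{i}\in Q_{i}(\xi))\to1$. If $\mu$ has full support, then every
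bounded $\mu$-harmonic function on $\Gamma$ has the form
$\gamma\mapsto\int\varphi\,d(\gamma\nu)$ with $\varphi\in L^{\infty}(\nu)$.

\begin{thm}\label{thm:general}
Let $\omega$ be a K\"ahler metric of finite mass on $M$, and let $\tM\to M$ be an
admissible covering with a tame norm. There are numbers
$\lambda_{1}\geq\dots\geq\lambda_{N}$ with the following properties.

\noindent$(1)$ For every starting point $x\in\tM$, almost surely the limit
$\lim t^{-1}\log|v|_{B_{t}}$ exists for all $v\neq0$, and the subspaces
\begin{equation}\label{eq:flag}
E_{a}=\Big\{v\in\R^{N}\ \Big|\ \lim_{t\to\infty}\tfrac{1}{t}\log|v|_{B_{t}}\leq-a\Big\}
\qquad(a\in\R)
\end{equation}
have dimensions $\#\{j\mid\lambda_{j}\geq a\}$.

\noindent$(2)$ Let $\cB$ be the manifold of flags of this type, and let $\nu_{x}$
be the law of the flag $\xi=(E_{a})\in\cB$. The measures $\nu_{x}$ are mutually
equivalent, and the formula
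\begin{equation}\label{eq:Poisson}
H(x)=\int_{\cB}\varphi\,d\nu_{x}
\end{equation}
defines a $\Gamma$-equivariant isometry from $L^{\infty}(\cB,\nu_{o})$ onto the
space of bounded harmonic functions on $\tM$. Thus $(\cB,\nu_{x})$ is the exit
boundary of $\tM$.
\end{thm}

\begin{proof}
(1) Suppose first that $x=o$. By Proposition \ref{prop:moment}, the
multiplicative ergodic theorem applies. Put $\Lambda=\Lambda_{0}^{1/\bar T}$,
and write its eigenvalues as $e^{\lambda_{j}}$. Since the $Z_{i}$ are integrable
with a common law, the Borel-Cantelli lemma gives $Z_{i}=o(i)$. For
$T_{i}\leq t\leq T_{i+1}$ we have $t=i\bar T+o(i)$. Hence (\ref{eq:tame}) and
(\ref{eq:track}) give
\[
|v|_{B_{t}}=e^{o(t)}|v|_{w_{i}o}=e^{o(t)}|\varrho(w_{i})^{-1}v|_{o}
=e^{o(t)}|\Lambda^{-t}v|_{o},
\]
uniformly in $v$. Thus the limits exist, and $E_{a}$ is the sum of the
eigenspaces of $\Lambda$ with eigenvalue at least $e^{a}$.

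For a general starting point, the path after the first accepted time is a
translate of a path with the law of $(B_{T_{0}+s})_{s\geq0}$, by an independent
element of law $\mu_{x}$. Hence (1) holds again. Writing $\nu=\nu_{o}$, we also
obtain $\nu_{x}=\sum_{g}\mu_{x}(g)\,g\nu$.

(2) The flag $\xi$ is unchanged by shifts of time and is equivariant under
$\Gamma$. Therefore $\nu_{\gamma x}=\gamma\nu_{x}$, and (\ref{eq:Poisson}) is
harmonic by the Markov property. The flag is also determined by the growth of
$|\varrho(w_{i})^{-1}v|_{o}$. As a function of the walk, it thus satisfies
$\xi(g_{1},g_{2},\dots)=g_{1}\xi(g_{2},g_{3},\dots)$. In particular
$\nu=\sum\mu(g)\,g\nu$. Since $\mu$ has full support, all the measures $g\nu$,
and hence all $\nu_{x}$, are equivalent to $\nu$. By martingale convergence,
$H(B_{t})\to\varphi(\xi)$ almost surely. So (\ref{eq:Poisson}) is an isometry.

To prove surjectivity, note that $\xi$ determines $\Lambda_{0}$, because the
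eigenspaces of $\Lambda_{0}$ are orthogonal and its eigenvalues are fixed. For
$\delta>0$, we set
\[
Q_{i}(\xi)=\big\{\gamma\in\Gamma\ \big|\ \|(\Lambda_{0}^{-i}\varrho(\gamma))^{\pm1}\|\leq e^{\delta i}\big\}.
\]
By (\ref{eq:track}), almost surely $w_{i}\in Q_{i}(\xi)$ for all large $i$. If
$\gamma,\gamma'\in Q_{i}(\xi)$, then $\|\varrho(\gamma^{-1}\gamma')\|\leq e^{2\delta i}$.
Hence $\#Q_{i}(\xi)\leq Ce^{2N^{2}\delta i}$ by (\ref{eq:count}), and the entropy
criterion applies.

Let $H$ be a bounded harmonic function. By the second identity in
(\ref{eq:mean}), $\gamma\mapsto H(\gamma o)$ is $\mu$-harmonic. Thus $H$ agrees
on $\Gamma o$ with a function of the form (\ref{eq:Poisson}). By the first
identity in (\ref{eq:mean}), the two functions agree everywhere.
\end{proof}

\subsection{The Torelli space}\label{subsec:Torelli}

We return to Subsect.~\ref{subsec:CY}, and apply Theorem \ref{thm:general} to
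$\cT'$ with the Weil-Petersson metric and the Hodge norm. In this subsection
$\varrho$ denotes the representation on $V_{\Z}$.

The exponents are bounded below by the curvature of the Hodge bundles. For
hyperbolic curves this is the inequality of Eskin, Kontsevich, M\"oller and
Zorich \cite{EKMZ}, and Daniel and Deroin gave a Brownian version of it
\cite{DD}. We include a proof which covers our incomplete metrics.

\begin{prop}\label{prop:lower}
Let $F^{p}$ be a step, of rank $q\geq1$, in the Hodge filtration of the
primitive middle cohomology. Put $c_{p}=-\ddb\log\|\Omega_{p}\|^{2}$, where
$\Omega_{p}$ is a local holomorphic frame of $\det F^{p}$. Then
\[
\lambda_{1}+\dots+\lambda_{q}\geq\frac{1}{2}\int_{M}\tr_{\omega}c_{p}\,dm .
\]
In particular, $\lambda_{1}\geq n/2$.
\end{prop}

\begin{proof}
The line $\det F^{p}$ is the smallest nonzero step in the Hodge filtration of
the $q$-th exterior power. Griffiths' curvature formula and the Schwarz lemma
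give $0\leq c_{p}\leq C\omega_{P}$. Hence $f=\frac{1}{2}\tr_{\omega}c_{p}$ is
nonnegative and integrable.

Choose a constant linear form $\ell$ on $\wedge^{q}V_{\C}$ with
$\ell(\Omega_{p})\neq0$ at $o$, and put
$u=\log(|\ell(\Omega_{p})|/\|\Omega_{p}\|)$. Then $u(x)\leq\log\|\ell\|_{x}$, and
$\Delta u=f$ outside the zero set of $\ell(\Omega_{p})$. This analytic set is
polar, so $u(B_{t})-\int_{0}^{t}f(B_{s})\,ds$ is a local martingale. On
$[0,T_{i}]$ it is bounded above by an integrable variable, by tameness and
Proposition \ref{prop:moment}. Fatou's lemma and Lemma \ref{lem:Kac} give
\[
\E\,u(B_{T_{i}})\geq u(o)+\E\int_{0}^{T_{i}}f(B_{s})\,ds\geq u(o)+i\,\bar T\int_{M}f\,dm .
\]
On the other hand, $u(B_{T_{i}})\leq\log\|\wedge^{q}\varrho(w_{i})\|+C$, since
$B_{T_{i}}\in w_{i}\overline{U}$. The expectation of the right hand side is
$i\,\bar T(\lambda_{1}+\dots+\lambda_{q})+o(i)$, and the inequality follows. For
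$p=k$ we have $q=1$ and $c_{p}=\omega$.
\end{proof}

We now use the theorem of Guivarc'h-Raugi and Gol'dsheid-Margulis \cite{GR,GM};
see \cite[Ch.~10]{BQ}. It states that a probability measure on $G$ with finite
first moment, whose support generates a Zariski dense semigroup, has its Lyapunov
vector in the open Weyl chamber and has a unique stationary probability measure
on $G/P$.

\begin{thm}\label{thm:Torelli}
Along almost every Weil-Petersson Brownian path in $\cT'$, the filtration
$(\ref{eq:flag})$ of $H^{*}(X,\R)$ by the growth of the Hodge norm belongs to a
fixed $G$-orbit isomorphic to $G/P$. The exit boundary of $\cT'$ is
$(G/P,\nu_{x})$, and it is nontrivial.
\end{thm}

\begin{proof}
Choose the Euclidean structure so that $G$ is stable under transposition. Then
$\Lambda$ is conjugate, under a maximal compact subgroup of $G$, to
$\exp\lambda$, where $\bar T\lambda$ is the Lyapunov vector of $\mu$. The flag
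$\xi$ therefore lies in the orbit of the flag of $\exp\lambda$. The stabilizer of
the latter is the parabolic subgroup defined by $\lambda$. Since the support of
$\mu$ is $\Gamma'$ and (\ref{eq:moment}) holds, $\lambda$ is regular, and this
subgroup is minimal. Theorem \ref{thm:general} now identifies the exit boundary.

By Proposition \ref{prop:lower}, we have $\lambda\neq0$, so that $P\neq G$. The
Zariski dense group $\Gamma'$ fixes no point of $G/P$, and hence $\nu_{o}$ is not
a point mass.
\end{proof}

\begin{rem}
For quintic threefolds we have $n=101$ and $G=Sp(204,\R)$. The exit boundary of
$\cT'$ is the manifold of complete isotropic flags in $H^{3}(X,\R)$, and
$\lambda_{1}\geq101/2$.
\end{rem}

\begin{rem}\label{rem:abstract}
The proofs in this subsection use only the variation of Hodge structure. They
apply to any polarized integral variation on a quasi-projective manifold whose
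first Hodge bundle is a line and for which (\ref{eq:WP}) is positive definite.
Here $\cT'$ is the covering defined by the monodromy representation.
\end{rem}

\subsection{The Teichm\"uller space}

Let $\varrho$ again be the representation of Proposition \ref{prop:adm}. We
denote by $\mathfrak{k}\subset\mathrm{End}(\Q^{N})$ the linear span of the
matrices $\log\varrho(\kappa)$ for $\kappa\in K$. Since $K$ is normal, $\Gamma$
acts on $\mathfrak{k}$ by conjugation.

\begin{thm}\label{thm:Teich}
Let $X$ be a simply connected polarized Calabi-Yau manifold of dimension at least
three with $n\geq1$.

\noindent$(1)$ The exit boundary of the Weil-Petersson Brownian motion on $\cT$
is the space $(\cB,\nu_{x})$ of flags $(\ref{eq:flag})$ for the representation
$\varrho$. It is nontrivial.

\noindent$(2)$ Every bounded harmonic function on $\cT$ descends to $\cT'$ if and
only if $\Gamma$ acts unipotently on $\mathfrak{k}$. In this case, and in
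particular when $K$ is finite, the exit boundary of $\cT$ is $(G/P,\nu_{x})$.
\end{thm}

\begin{proof}
The first assertion of (1) follows from Proposition \ref{prop:adm} and Theorem
\ref{thm:general}. Nonconstant bounded harmonic functions are obtained by pulling
back from $\cT'$.

By (\ref{eq:Poisson}), all bounded harmonic functions are $K$-invariant if and
only if every $\kappa\in K$ fixes almost every $\xi$. Since $\varrho(\kappa)$ is
unipotent, this means that $\mathfrak{k}$ preserves almost every $\xi$. If a
matrix $Y$ preserves $\xi$, then $\Lambda_{0}^{-i}Y\Lambda_{0}^{i}$ is bounded.
Otherwise it grows exponentially. By (\ref{eq:track}), our condition is thus
equivalent to
\begin{equation}\label{eq:Ad}
\lim_{i\to\infty}\frac{1}{i}\log\big\|\mathrm{Ad}\,\varrho(w_{i})^{-1}|_{\mathfrak{k}}\big\|\leq0 .
\end{equation}

Let $\mathfrak{k}^{ss}$ be the direct sum of the composition factors of
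$\mathfrak{k}$ over $\Q$. The Lyapunov exponents of a block triangular product
are those of its diagonal blocks, so we may replace $\mathfrak{k}$ by
$\mathfrak{k}^{ss}$ in (\ref{eq:Ad}). The Zariski closure of $\varrho(\Gamma)$ is
an extension of that of $\Gamma'$ by a unipotent group. Hence the action on
$\mathfrak{k}^{ss}\otimes\R$ comes from an algebraic representation of $G$.

If this representation is trivial, then $\Gamma$ acts unipotently on
$\mathfrak{k}$ and (\ref{eq:Ad}) holds. Suppose that it is nontrivial, so that
the action of $\Gamma$ is not unipotent. Then the image of $\Gamma$ is infinite,
by Zariski density and connectedness. It preserves a lattice, so the image of $G$
is not compact. The regular element $\lambda$ therefore acts with a nonzero real
eigenvalue. Its trace is zero, so it has a negative eigenvalue, and
(\ref{eq:Ad}) fails.
\end{proof}

\section{\textbf{Exit measures of one-parameter families}}\label{sec:one}

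Here we assume $n=1$, in the setting of Remark \ref{rem:abstract}. The curve $M$
is hyperbolic, since the period map is not constant. We write
$\mathrm{vol}=\int_{M}\omega$, and denote by $\chi(M)<0$ the Euler number.

\subsection{An entropy inequality}

We compare the entropy of the exit measure with the area of $M$. For
representations in $PSL(2,\C)$, a comparison of this kind was used by Deroin and
Dujardin to bound the dimension of harmonic measures \cite{DDu}. Let $2\rho$ be
the sum of the positive restricted roots of $G$, counted with multiplicity.

\begin{prop}\label{prop:entropy}
If $\nu=\nu_{o}$ is not singular with respect to the Lebesgue measure on $G/P$,
then
\[
2\rho(\lambda)\leq\frac{\pi|\chi(M)|}{\mathrm{vol}} .
\]
\end{prop}

We derive this from a bound on the relative entropy
$I(x)=\int\log\frac{d\nu_{x}}{d\nu}\,d\nu_{x}$.

\begin{lem}\label{lem:entropy}
We have $\E\,I(w_{i}o)\leq i\,\bar T\,\pi|\chi(M)|/\mathrm{vol}+C$.
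\end{lem}

\begin{proof}
Uniformize $M$ by the upper half plane, and put
$\omega_{0}=\sqrt{-1}\,dz\wedge d\bar z/4(\mathrm{Im}\,z)^{2}$ and
$\sigma=\omega_{0}/\omega$. By the Gauss-Bonnet theorem,
$\int\sigma\,dm=\pi|\chi(M)|/\mathrm{vol}$. A positive harmonic function $H$ on
the upper half plane satisfies Harnack's inequality
$|\partial_{z}\log H|\leq1/(2\,\mathrm{Im}\,z)$, that is,
$|\partial\log H|^{2}\leq\sigma$.

Let $\mathcal{P}$ be a finite measurable partition of $G/P$, from which we discard
the null sets. For $W\in\mathcal{P}$, the function $H_{W}(x)=\nu_{x}(W)$ is
positive and harmonic, and $\sum H_{W}=1$. The function
\[
I_{\mathcal{P}}=\sum_{W\in\mathcal{P}}H_{W}\log\frac{H_{W}}{H_{W}(o)}
\]
is nonnegative, vanishes at $o$, and satisfies
\[
0\leq\Delta I_{\mathcal{P}}=\sum_{W}H_{W}\,|\partial\log H_{W}|^{2}\leq\sigma .
\]
Given $w_{i}$, the point $B_{T_{i}}$ has the law $\ve_{w_{i}o}$. By
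subharmonicity, It\^o's formula and Fatou's lemma, we obtain
\[
\E\,I_{\mathcal{P}}(w_{i}o)\leq\E\,I_{\mathcal{P}}(B_{T_{i}})
\leq\E\int_{0}^{T_{i}}\sigma(B_{s})\,ds=i\,\bar T\int_{M}\sigma\,dm+C .
\]
The last equality is Lemma \ref{lem:Kac}, and $C$ is the contribution of
$[0,T_{0}]$, which does not depend on $\mathcal{P}$. Along a refining sequence of
partitions that generates the Borel sets, $I_{\mathcal{P}}$ increases to $I$. The
lemma follows by monotone convergence.
\end{proof}

\noindent\textit{Proof of Proposition \ref{prop:entropy}.}
The absolutely continuous part of $\nu$ is $\mu$-stationary. If it is nonzero,
it equals $\nu$, by the uniqueness of the stationary measure. We then write
$\nu=f\eta$, where $\eta$ is the probability measure invariant under the maximal
compact subgroup. With $J(g,\cdot)=d(g\eta)/d\eta$, we set
\[
Y_{i}=\log\frac{d(w_{i}\nu)}{d\nu}(\xi)
=\log J(w_{i},\xi)+\log f(w_{i}^{-1}\xi)-\log f(\xi).
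\]
Both $\xi$ and $w_{i}^{-1}\xi$ have the law $\nu$. Hence the last two terms,
divided by $i$, tend to zero in probability.

The flag $\xi$ is the attracting fixed point of $\Lambda_{0}$, so that
$\log J(\Lambda_{0}^{i},\xi)=i\,\bar T\,2\rho(\lambda)$. We have
$J(w_{i},\xi)=J(\Lambda_{0}^{i},\xi)\,J(\Lambda_{0}^{-i}w_{i},\xi)$, and the
logarithm of the second factor is $o(i)$ by (\ref{eq:track}). Thus
$Y_{i}/i\to\bar T\,2\rho(\lambda)$ in probability.

Given $w_{i}$, the flag $\xi$ has the law $w_{i}\nu$. Hence
$\E\,Y_{i}=\E\,I(w_{i}o)$. Moreover, the negative part of $Y_{i}$ has expectation
at most $\max_{0<s\leq1}(-s\log s)<1$. Fatou's lemma for the positive parts gives
$\bar T\,2\rho(\lambda)\leq\liminf i^{-1}\E\,I(w_{i}o)$, and we conclude by Lemma
\ref{lem:entropy}. \hfill$\square$

\subsection{Families of threefolds}

Suppose that the variation has weight three and Hodge numbers $(1,1,1,1)$. We put
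$\deg F^{p}=\frac{1}{2\pi}\int_{M}c_{p}$. This is the degree of the canonical
extension of $F^{p}$ to $\overline{M}$.

\begin{prop}\label{prop:singular}
Assume that $G=Sp(4,\R)$, and that
\[
\max\{3\deg F^{2},\ 4\deg F^{3}\}\geq|\chi(M)| .
\]
Then the exit measures $\nu_{x}$ are singular with respect to the Lebesgue measure
on $G/P$.
\end{prop}

\begin{proof}
The exponents are $\pm\lambda_{1},\pm\lambda_{2}$, and the regularity of
$\lambda$ means $\lambda_{1}>\lambda_{2}>0$. The positive roots take the values
$\lambda_{1}\pm\lambda_{2}$, $2\lambda_{1}$ and $2\lambda_{2}$. By Proposition
\ref{prop:lower},
\begin{align*}
2\rho(\lambda)=4\lambda_{1}+2\lambda_{2}&>\max\{3(\lambda_{1}+\lambda_{2}),\,4\lambda_{1}\}\\
&\geq\frac{\pi}{\mathrm{vol}}\max\{3\deg F^{2},\,4\deg F^{3}\}\geq\frac{\pi|\chi(M)|}{\mathrm{vol}} .
\end{align*}
Hence $\nu$ is singular by Proposition \ref{prop:entropy}, and so are the
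equivalent measures $\nu_{x}$.
\end{proof}

\subsection{The hypergeometric families}

The fourteen hypergeometric variations on
$M_{0}=\mathbb{P}^{1}\setminus\{0,1,\infty\}$ have the Picard-Fuchs operators
\begin{equation}\label{eq:PF}
\theta^{4}-z(\theta+\alpha_{1})(\theta+\alpha_{2})(\theta+1-\alpha_{2})(\theta+1-\alpha_{1}),
\qquad\theta=z\frac{d}{dz},
\end{equation}
with the parameters $0<\alpha_{1}\leq\alpha_{2}\leq\frac{1}{2}$ listed in Appendix
\ref{app:table}. The mirror quintic corresponds to $(\frac15,\frac25)$. The
monodromy groups are Zariski dense in $Sp(4)$ \cite{BH}. Seven of them are thin
\cite{BT}, and the other seven are arithmetic \cite{SV,Si}.

\begin{prop}\label{prop:14}
For each of the fourteen families, the exit boundary of the monodromy covering is
the manifold of complete isotropic flags in $\R^{4}$, and the exit measure is
singular.
\end{prop}

\begin{proof}
By \cite[Sect.~6]{EKMZ}, the Kodaira-Spencer maps do not vanish on $M_{0}$, and
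the parabolic degrees of $F^{3}$ and $F^{2}/F^{3}$ are $\alpha_{1}$ and
$\alpha_{2}$. These degrees are the integrals of the Chern forms. The first claim
follows from Theorem \ref{thm:Torelli} and Remark \ref{rem:abstract}.

Let $M\to M_{0}$ be the finite unramified covering of level $3$, and let $d$ be
its degree. Then $|\chi(M)|=d$ and $\deg F^{2}=d(\alpha_{1}+\alpha_{2})$. Table 1
shows that $\alpha_{1}+\alpha_{2}\geq\frac{1}{3}$ in all cases, so Proposition
\ref{prop:singular} applies.
\end{proof}

\begin{rem}
For $(\alpha_{1},\alpha_{2})=(\frac16,\frac16)$, we have $3\deg F^{2}=|\chi(M)|$.
In this case the argument depends on the strict inequality
$\lambda_{1}>\lambda_{2}$.
\end{rem}

\appendix

\section{\textbf{Tame norms}}\label{app:norm}

The representation in Proposition \ref{prop:adm} need not be semisimple, so we
cannot use the norm of a polarized Hodge structure. The following construction
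replaces it.

\begin{lem}\label{lem:tame}
Every admissible covering has a tame norm.
\end{lem}

\begin{proof}
Cover $\overline{M}$ by finitely many polydiscs $W_{\alpha}=\{|z_{j}|<\frac12\}$,
each contained in a unit coordinate polydisc where $D=\{z_{1}\cdots z_{l}=0\}$. For
$j\leq l$, write $\log z_{j}=2\pi\sqrt{-1}\,(s_{j}+\sqrt{-1}\,y_{j})$. On a
connected component of the inverse image of $W_{\alpha}\setminus D$ in $\tM$, the
translation $s_{j}\mapsto s_{j}+1$ is a deck transformation. Its image under
$\varrho$ is $\exp N_{j}$, where the $N_{j}$ are commuting nilpotent matrices. We
set
\[
|v|_{\alpha}^{2}=\sum_{a\in\Z_{\geq0}^{l}}
\Big|(y_{1}N_{1})^{a_{1}}\cdots(y_{l}N_{l})^{a_{l}}\exp\Big(-\sum_{j}s_{j}N_{j}\Big)v\Big|^{2}.
\]
The sum is finite, and it is equivariant under these translations. We extend it
to the other components by $\Gamma$.

Consider the vectors which occur in this sum. The operator
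$y_{j}\partial/\partial s_{j}$ maps the vector of index $a$ to the negative of the
vector in which $a_{j}$ is increased by one. The operator
$y_{j}\partial/\partial y_{j}$ multiplies it by $a_{j}$, and the vector vanishes
if $a_{j}\geq N$. Hence $\log|v|_{\alpha}$ has bounded gradient with respect to
$\omega_{P}$, uniformly in $v$.

Next we compare two charts near a point
$p\in\overline{W}_{\alpha}\cap\overline{W}_{\beta}$. If $z_{j}(p)\neq0$, then
$y_{j}$ and a local branch of $s_{j}$ are bounded near $p$. Since the $N_{j}$
commute, omitting the index $j$ from the formula changes the norm by a bounded
factor. The remaining indices correspond to the components of $D$ through $p$. For
these, the two charts give the same operators $N_{j}$, and their coordinates
$s_{j},y_{j}$ differ by bounded functions. As the $y_{j}$ are bounded below by a
positive constant, $|\cdot|_{\alpha}$ and $|\cdot|_{\beta}$ are uniformly
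equivalent near $p$. By compactness, they are uniformly equivalent over
$W_{\alpha}\cap W_{\beta}$.

We define $|\cdot|_{x}$ by the first chart which contains the image of $x$. The
metric $\omega_{P}$ dominates a smooth metric on $\overline{M}$. Hence there is
$\delta>0$ such that every path of $\omega_{P}$-length at most $\delta$ lies in
one chart. Along such a path, $\log|v|_{x}$ changes by a bounded amount.
Subdividing an arbitrary path, we obtain (\ref{eq:tame}).
\end{proof}

\section{\textbf{Table of the hypergeometric families}}\label{app:table}

Table 1 lists the parameters in (\ref{eq:PF}) and the numbers
$\alpha_{1}+\alpha_{2}=\deg F^{2}/|\chi(M)|$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}
\hline
\multicolumn{2}{|c||}{thin} & \multicolumn{2}{c|}{arithmetic}\\
\hline
$(\alpha_{1},\alpha_{2})$ & $\alpha_{1}+\alpha_{2}$ & $(\alpha_{1},\alpha_{2})$ & $\alpha_{1}+\alpha_{2}$\\
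\hline\hline
$(1/12,5/12)$ & $1/2$ & $(1/6,1/6)$ & $1/3$\\ \hline
$(1/8,3/8)$ & $1/2$ & $(1/10,3/10)$ & $2/5$\\ \hline
$(1/5,2/5)$ & $3/5$ & $(1/6,1/4)$ & $5/12$\\ \hline
$(1/6,1/2)$ & $2/3$ & $(1/6,1/3)$ & $1/2$\\ \hline
$(1/4,1/2)$ & $3/4$ & $(1/4,1/4)$ & $1/2$\\ \hline
$(1/3,1/2)$ & $5/6$ & $(1/4,1/3)$ & $7/12$\\ \hline
$(1/2,1/2)$ & $1$ & $(1/3,1/3)$ & $2/3$\\ \hline
\end{tabular}

\medskip
\textbf{Table 1.}
\end{center}

\end{document}
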